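\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\lammin}{\lambda^-_\alpha}
\newcommand{\lampl}{\lambda^+_\alpha}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}

\title{The epidemic threshold created by avoiding infected neighbors\\ on heavy-tailed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the contact process with avoidance, infection spreads at rate $\lam$, infected vertices recover at rate $1$, and a healthy vertex cuts off an infected neighbor at rate $\al$ until that neighbor recovers. We locate the phase transition of this process, for weak avoidance, on Galton--Watson trees with offspring tail $\exp(-(b+o(1))n^a)$, where $0<a<1$. Without avoidance the critical value on these trees is zero. We show that it is positive for every $\al>0$, and that as $\al\to0$ the thresholds for extinction and for strong survival are both asymptotic to
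\[
\Big(\frac{a^2be^{1-a}}{1-a}\,\al^{1-a}\Big)^{1/(2a)}.
\]
The same estimates show that on a general Galton--Watson tree there is a subcritical phase exactly when the offspring distribution has a stretched exponential moment, and that on power law random graphs the infection lasts exponentially long for all $\lam,\al>0$. This answers a question of Chatterjee, Sivakoff and Wascher. The process is not known to be monotone, and our proof of extinction uses a stochastic control problem in place of monotone coupling.
\end{abstract}

\section{Introduction}

The contact process describes a recurring infection on a graph: an infected vertex recovers at rate $1$ and infects each neighbor at rate $\lam$. On random networks with heavy-tailed degrees it has no epidemic threshold. A vertex of degree $n$ holds the infection for a time exponential in $n$, and this is long enough to reach other such vertices however small $\lam$ is.

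Chatterjee, Sivakoff and Wascher \cite{CSW} introduced the \emph{contact process with avoidance} (CPA), in which healthy individuals temporarily break contact with infected neighbors. They proved that avoidance reduces the survival time on a star from exponential to polynomial. They then asked whether the CPA can have a subcritical phase when the degree distribution is subexponential, and singled out Galton--Watson trees and power law random graphs.

We answer this question, and we compute the threshold that a small amount of avoidance creates, including its leading constant. The main difficulty is proving extinction. The classical contact process dominates the CPA, but it survives for every $\lam>0$ on the trees in question. Moreover, the CPA is not known to be monotone in $\lam$ or in the initial condition, so we cannot simplify it by adding infections or by suppressing recoveries.

\subsection{Main results}

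Regard each edge of a graph as a pair of directed edges. In a configuration of the CPA every vertex is healthy or infected, every directed edge is active or inactive, and all edges leaving healthy vertices are active. The process $(\cX_t)_{t\ge0}$ has three kinds of transitions.
\begin{enumerate}
\item If $i$ is infected, $j$ is healthy and $(i,j)$ is active, then $i$ infects $j$ at rate $\lam$.
\item In the same situation, $(i,j)$ becomes inactive at rate $\al$.
\item An infected vertex recovers at rate $1$, and all edges leaving it then become active.
\end{enumerate}
We write $\zero$ for the configuration with no infection and $\tau$ for its hitting time. On a rooted tree, $\one$ is the configuration in which only the root is infected and all edges are active.

Let $\cT$ be a Galton--Watson tree with root $o$ and offspring variable $\xi$, where $1<\E\xi<\infty$. We say the CPA \emph{dies out} if, for almost every tree, $\tau<\infty$ almost surely from every configuration with finitely many infected vertices. We say it \emph{survives strongly} if, for almost every infinite tree, the process started from $\one$ has positive probability of infecting $o$ at arbitrarily large times. In the absence of monotonicity we follow \cite{CSW} and use two critical values,
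\[
\lammin=\inf\{\lam: \text{the CPA does not die out}\},\quad
\lampl=\sup\{\lam: \text{the CPA does not survive strongly}\}.
\]
Clearly $\lammin\le\lampl$. Our main theorem concerns offspring distributions with
\begin{equation}\label{weibull}
\Pp(\xi\ge n)=\exp\big(-(b+o(1))n^a\big),\qquad 0<a<1,\ b>0.
\end{equation}

\begin{theorem}\label{sharp-thm}
Suppose \eqref{weibull} holds, and let
\[
\lam_*(\al)=\Big(\frac{a^2be^{1-a}}{1-a}\,\al^{1-a}\Big)^{1/(2a)}.
\]
Then
\[
\lim_{\al\to0}\frac{\lammin}{\lam_*(\al)}=\lim_{\al\to0}\frac{\lampl}{\lam_*(\al)}=1.
\]
\end{theorem}

Theorem~\ref{sharp-thm} says that to leading order there is a single critical value, which separates extinction from strong survival. For the tail $e^{-\sqrt n}$, for example, it is $\frac12\sqrt{e\al}$. Next we fix $\al$ and allow a general tail.

\begin{theorem}\label{tail-thm}
Fix $\al>0$. If $\E\exp(\xi^s)<\infty$ for some $s>0$, then $\lammin>0$. Otherwise $\lampl=0$.
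\end{theorem}

Theorem~\ref{tail-thm} says that any amount of avoidance creates a threshold for stretched exponential tails, and that no amount does so for lognormal or power law tails.

Finally, let $G_n$ be the configuration model on $n$ vertices with independent degrees distributed as $\Delta$, where $0<\E\Delta<\infty$. We add one half-edge if the total is odd, pair the half-edges uniformly, erase loops and merge multiple edges. In this setting $\xi$ has the law $\Pp(\xi=j)=(j+1)\Pp(\Delta=j+1)/\E\Delta$, and its mean may be infinite.

\begin{theorem}\label{graph-thm}
Suppose $1<\E\xi\le\infty$, and start the CPA on $G_n$ with all vertices infected and all edges active. In each of the following cases there is $c>0$ such that $\Pp(\tau\ge e^{cn})\to1$ as $n\to\infty$.
\begin{enumerate}
\item[(A)] $\E\exp(\xi^s)=\infty$ for all $s>0$, and $\lam,\al>0$ are arbitrary.
\item[(B)] \eqref{weibull} holds, $\eps>0$, $\al>0$ is small enough given $\eps$ and $\xi$, and $\lam\ge(1+\eps)\lam_*(\al)$.
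\end{enumerate}
\end{theorem}

Case (A) includes power law random graphs with any exponent above $2$. We do not prove fast extinction on $G_n$ below $\lam_*$, nor that $\lammin=\lampl$ at a fixed $\al$ under \eqref{weibull}.

The formula for $\lam_*$ has the following heuristic explanation. If the center of a star with $n$ leaves has been infected for time $t$, then about $ne^{-\al t}$ leaves are not yet avoiding it. A recovery of the center is then final with probability about $\exp(-\lam^2ne^{-\al t})$. Such a long infectious period has probability $e^{-t}$, so the star lives for about $\exp(\phi(\al\lam^2n)/\al)$, where
\[
\phi(x)=\min_{y\ge0}\,(y+xe^{-y})=\begin{cases}x,&x\le1,\\ 1+\log x,&x\ge1.\end{cases}
\]
Calculus gives
\begin{equation}\label{phi}
\phi(x)\le\frac{x^a}{ae^{1-a}},\qquad\text{with equality at }x=e^{1/a-1}.
\end{equation}
Hence the most efficient stars have some lifetime $L$ and frequency $L^{-\theta}$, with $\theta=abe^{1-a}\al^{1-a}\lam^{-2a}$. They are too far apart to infect one another. However, a vertex with $L^{1+\theta}$ children is adjacent to $L$ of them, and it holds the infection for time $e^{cL}$. Such vertices have frequency $\exp(-bL^{a(1+\theta)})$, so they can infect one another when $a(1+\theta)<1$. This is the condition $\lam>\lam_*$. The substance of the lower bound is that no other arrangement of vertices, on any number of scales, does better.

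\subsection{Graphical Construction}\label{sec:graphical}

As in \cite{CSW}, we build the CPA from independent Poisson processes of \emph{symbols}. These are recovery dots of rate $1$ on each vertex, and infection arrows of rate $\lam$ and avoidance crosses of rate $\al$ on each directed edge. A symbol triggers the corresponding transition if that transition is possible.

The expected number of vertices of $\cT$ that can be reached from $o$ by time $t$ along arrows is at most $\sum_j(\lam t\,\E\xi)^j/j!<\infty$. So the CPA is well defined, and up to time $t$ it agrees with the CPA on the first $d$ generations for all large $d$.

To prove that the CPA dies out it suffices to start from $\one$. Indeed, every finite configuration with all edges active can be reached from $\one$ with positive probability. Given any other finite configuration $\eta$, let $\eta'$ be obtained by activating its edges. The process started from $\eta$ ignores the arrows on an initially inactive edge $(i,j)$ that precede the first dot at $i$. Given all other symbols, there are no such arrows with positive probability, and then $\eta$ and $\eta'$ produce the same infected sets. So if survival is possible from $\eta$, it is possible from $\eta'$.

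\subsection{Background and related results}

For the classical contact process, Chatterjee and Durrett \cite{CD} proved that the critical value on power law random graphs is zero, and exponential survival was established in \cite{MMVY}. On Galton--Watson trees, Huang and Durrett \cite{HD}, extending work of Pemantle \cite{Pem}, proved strong survival for all $\lam>0$ when $\xi$ has no exponential moment. Bhamidi, Nam, Nguyen and Sly \cite{BNNS} proved that an exponential moment gives a subcritical phase. Their proof adds a permanently infected parent to the root, suppresses recoveries at the root, and obtains a recursion over subtrees. Lemma~\ref{ordinary} below is modeled on that recursion, but it has to be derived without monotonicity.

For the CPA, phase transitions are known on $\mathbb Z$ and the cycle \cite{CSW}, and on $\mathbb Z^d$ by work of Heeszel and Wascher \cite{HW}. We know of no earlier result for the CPA on heavy-tailed trees or random graphs.

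The SIRS model and the contact process with isolation present similar difficulties. Stretched exponential survival on power law random graphs was proved for both models by Chatterjee, Sivakoff and Wascher \cite{CSW2}, and for SIRS by He, Dhara and Mukherjee \cite{HDM}; see also \cite{GKK,LN}. From \cite{CSW2,HDM} we take the idea that a star of stars outlives a single star by far, and the use of local events that force infection whatever happens elsewhere. Our time windows, in which a recovery dot resets the outgoing edges, follow \cite{HW}. The exponential function in Lemma~\ref{star} is adapted from the star estimates of \cite{CD,HD}.

Section~\ref{sec:lower} proves extinction, Section~\ref{sec:upper} proves survival, and Section~\ref{sec:graph} treats $G_n$. Notation introduced in Section~\ref{sec:lower} is not carried over to later sections.

\section{Lower Bound for $\lammin$ on Galton--Watson trees}\label{sec:lower}

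\begin{prop}\label{extinction}
Suppose $\Pp(\xi\ge n)\le\exp(-(b+o(1))n^a)$ with $0<a<1$ and $b>0$, and fix $\eps\in(0,1)$. If $\al_0>0$ is small enough, then the CPA dies out whenever
\[
\al\ge\al_0\qquad\text{and}\qquad 0<\lam\le\ell:=(1-\eps)\lam_*(\al_0).
\]
\end{prop}

This gives the lower bound in Theorem~\ref{sharp-thm} and, by Markov's inequality, the first statement of Theorem~\ref{tail-thm}.

We assume $\al_0,\ell\le1$. Choose in turn $\theta$, an integer $k\ge\theta$, and $\delta>0$ so that, with $\beta=k/(k+1)$,
\begin{equation}\label{constants}
\frac{1-a}{a}<\theta<(1-\eps)^{-2a}\,\frac{1-a}{a},\qquad (a-2\delta)\beta\theta\ge1-a+3\delta.
\end{equation}
Constants $C$ may depend on these choices and on $\xi$, but not on $\al_0$, $\al$, $\lam$ or the tree.

\subsection{Driven processes and certificates}

We let an adversary decide when a subtree is exposed to its parent. Let $T$ be a finite tree with root $v$. Add to its graphical construction a Poisson process of \emph{outside arrows} of rate $\lam$. Take any filtration with respect to which all these symbols are independent Poisson processes, and any predictable $\{0,1\}$-valued process, called the \emph{gate}. The resulting \emph{driven process} is the CPA on $T$ in which an outside arrow also infects $v$ whenever the gate equals $1$. As before, $\tau$ is the first hitting time of $\zero$.

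Sums and products over $w$ run over the children of $v$. Let $T_w$ be the subtree rooted at $w$, and let $\eta^w$ be the restriction of a configuration $\eta$ to $T_w$. If $\cX$ is a driven process on $T$, then $\cX^w$ is a driven process on $T_w$. Its gate is the indicator that $v$ is infected and $(v,w)$ is active.

Let $\cL$ be the generator of the CPA on $T$, let $\eta^+$ be $\eta$ with $v$ infected, and set
\[
\cH u(\eta)=\cL u(\eta)+\lam\min\{0,\,u(\eta^+)-u(\eta)\}.
\]
A \emph{subsolution} is a function $u(t,\eta)\ge0$, locally absolutely continuous in $t\ge0$, such that $\partial_tu\le\cH u$ for all $\eta$ and almost all $t$. By Dynkin's formula, $u(t-s,\cX_s)$ is then a submartingale in $s\in[0,t]$ for every driven process. The next observation is our substitute for independence of the subtrees.

\begin{lemma}\label{product}
If $u_w$ is a subsolution on $T_w$ for each $w$, then $\prod_wu_w(t-s,\cX^w_s)$ is a submartingale in $s\in[0,t]$ for every driven process on $T$.
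\end{lemma}

\begin{proof}
The factors are bounded nonnegative submartingales of finite variation, and no two jump at the same time. By the product rule, their product is a constant plus a sum of integrals of bounded nonnegative predictable processes against them.
\end{proof}

Functions of time alone are always extended by $0$ to negative times.

\begin{lemma}\label{value}
For a continuous $p:[0,\infty)\to[0,1]$, let $u^p(t,\eta)$ be the infimum of $\E\, p(t-\tau)$ over all driven processes started from $\eta$. Then $u^p(t,\zero)=p(t)$, and for $\eta\ne\zero$ we have $u^p(0,\eta)=0$ and $\partial_tu^p=\cH u^p$.
\end{lemma}

\begin{proof}
These equations form a finite Lipschitz system, so they have a unique solution $u$. Stopped at $\tau\wedge t$, the process $u(t-s,\cX_s)$ is a submartingale for every gate. It is a martingale for the gate that equals $1$ exactly when $u(t-s,\cX_{s-}^+)<u(t-s,\cX_{s-})$. Its final value is $p(t-\tau)$, so $u=u^p$.
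\end{proof}

When $p\equiv1$ we write $\psi$ for $u^p$. Thus $\psi(t,\eta)$ is the smallest possible probability of hitting $\zero$ by time $t$, and it is nondecreasing in $t$.

\begin{definition}
Let $\zeta\in(0,\infty]$ have density $f$ on $[0,\infty)$ and an atom $q>0$ at $\infty$. The function $p(t)=\Pp(\zeta>t)$, $t\ge0$, is a \emph{certificate} for $T$ if every driven process started from $\one$ satisfies
\begin{equation}\label{cert}
\lam\big(p(t)-\E\, p(t-\tau)\big)\le f(t)\qquad\text{for all }t\ge0.
\end{equation}
With $m=\E[\zeta^k;\zeta<\infty]$, the \emph{weight} of the certificate is
\[
W=\frac{1+m^{1/(k+1)}}{q}-1.
\]
\end{definition}

Condition \eqref{cert} gives $\partial_tu^p\le\cH u^p$ at $\zero$, so $u^p$ is a subsolution whenever $p$ is a certificate. In particular, a driven process started from $\zero$ is at $\zero$ at any given time with probability at least $q$. The moment $m$ will control how long it stays away. We now give two ways to build a certificate for $T$ from certificates for the subtrees $T_w$, whose associated quantities carry the subscript $w$.

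\subsection{The recursion at vertices of small degree}

\begin{lemma}\label{ordinary}
$T$ has a certificate with $W\le C\lam^{1/(k+1)}\prod_w(1+W_w)$.
\end{lemma}

\begin{proof}
Let $P=\prod_wp_w$ and $Q=\prod_wq_w$. Then $P$ is the tail of $\zeta_*=\min_w\zeta_w$, where the $\zeta_w$ are independent and $\min\emptyset=\infty$. Also $m_*:=\E[\zeta_*^k;\zeta_*<\infty]\le\sum_wm_w$.

Fix a driven process started from $\one$, and let $F$ be the law of $\tau$. Let $g(t)$ be the probability that $\tau>t$ and $v$ is the only infected vertex at time $t$. Since $v$ recovers at rate $1$, we have $g(t)\,dt\le F(dt)$. Applying Lemma~\ref{product} to the functions $u^{p_w}$ and stopping at $\tau\wedge t$ gives
\begin{equation}\label{renewal}
P\le F*P+g.
\end{equation}

Define $\zeta=E_0+\sum_{i=1}^G(E_i+\zeta_*^{(i)})$, where all variables are independent, the $E_i$ are exponential with rate $1+\lam$, the $\zeta_*^{(i)}$ are copies of $\zeta_*$, and $\Pp(G=j)=\lam(1+\lam)^{-j-1}$ for $j\ge0$. Let $p$ be its tail and $f=\lam\mu$ its density, which is continuous on $[0,\infty)$. The Laplace transforms satisfy
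\[
\hat\mu(s)=\frac1{1+\lam+s-\E e^{-s\zeta_*}}=\frac1{\lam+s+s\hat P(s)},\qquad
\hat p(s)=\frac{1-\lam\hat\mu(s)}s=\hat\mu(s)\big(1+\hat P(s)\big).
\]
Hence $p=\mu+\mu*P$. Convolving \eqref{renewal} with $\mu\ge0$ gives
\[
p-\mu=\mu*P\le F*(\mu*P+\mu)=F*p,
\]
which is \eqref{cert}.

We have $q=1-\lam\hat\mu(0+)=Q/(\lam+Q)$. Using $(\sum_{i=1}^nx_i)^k\le n^{k-1}\sum_ix_i^k$,
\begin{align*}
m&\le\sum_{j\ge0}\frac{\lam(2j+1)^{k-1}}{(1+\lam)^{j+1}}\Big[(j+1)\,k!\,(1-Q)^j+jm_*(1-Q)^{j-1}\Big]\\
&\le C\lam(1+m_*)\sum_{j\ge0}(j+1)^k\Big(\frac{1-Q}{1+\lam}\Big)^j\le\frac{C\lam(1+m_*)}{(\lam+Q)^{k+1}}.
\end{align*}
So $W\le C\lam^{1/(k+1)}(1+m_*)^{1/(k+1)}/Q$. Finally, $(1+m_*)^{1/(k+1)}\le\prod_w(1+m_w^{1/(k+1)})$.
\end{proof}

\subsection{The recursion at vertices of large degree}

Lemma~\ref{ordinary} makes no use of avoidance, and it requires all subtrees to be healthy at the same instant. With avoidance, it is nearly enough that each is healthy at some point of a long interval. The next lemma measures what this saves.

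\begin{lemma}\label{window}
Suppose $T$ has a certificate of weight $W$, and let $h\ge1$. There are a subsolution $\tilde u$ and a variable $\tilde\zeta\in(0,\infty]$ with $\tilde u(t,\zero)=\Pp(\tilde\zeta>t)$ and $\tilde u(0,\cdot)\le\psi(h,\cdot)$, such that $\tilde q=\Pp(\tilde\zeta=\infty)$ and $\tilde m=\E[\tilde\zeta^k;\tilde\zeta<\infty]$ satisfy
\begin{equation}\label{tilde}
\tilde m^{1/(k+1)}\le\tilde q\,W,\qquad \tilde q^{\,-\theta}\le1+Ch^{-\beta\theta}W^\theta.
\end{equation}
Moreover, for every driven process started from $\zero$ and every $t\ge0$,
\begin{equation}\label{visit}
\Pp\big(\cX_s\ne\zero\text{ for all }s\in[t,t+h]\big)\le Ch^{-\beta\theta}W^\theta.
\end{equation}
\end{lemma}

\begin{proof}
Consider the renewal process started at $0$ with steps distributed as $\zeta$. Let $\nu$ be its renewal measure, including the atom at $0$, so that $\nu*p=1$ on $[0,\infty)$. Put
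\[
\tilde u(t,\eta)=\int_{[0,h]}u^p(t+h-s,\eta)\,\nu(ds).
\]
This is a subsolution because $\cH$ is concave and positively homogeneous. We have $\tilde u(t,\zero)=\Pp(\tilde\zeta>t)$, where $\tilde\zeta$ is the overshoot of the renewal process above $h$. For any driven process started from $\eta$,
\[
\tilde u(0,\eta)\le\E\,(\nu*p)(h-\tau)=\Pp(\tau\le h),
\]
so $\tilde u(0,\cdot)\le\psi(h,\cdot)$. Also $\tilde q=q\,\nu[0,h]\ge q$ and $\tilde m\le m\,\nu[0,h]=m\tilde q/q$. This gives the first bound in \eqref{tilde}.

Let $y=h^{-\beta}W$. Integrating $\nu*p=1$ over $[0,h]$ gives $h\le\nu[0,h]\int_0^hp$. By Jensen's inequality,
\[
\frac1{\tilde q}\le\frac1{qh}\int_0^hp\le1+\frac1q\,\E\big[(\zeta/h)^\beta;\zeta<\infty\big]\le1+y.
\]
On the other hand, $1-\tilde q=\Pp(\Sigma>h)$, where $\Sigma$ is the last finite renewal epoch, and
\[
\E\Sigma^k\le qm\sum_{n\ge1}n^k(1-q)^{n-1}\le k!\,m/q^k\le k!\,W^{k+1}.
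\]
So $1-\tilde q\le k!\,y^{k+1}$. Use this bound when $k!\,y^{k+1}\le1/2$ and the previous one otherwise. Since $\theta\le k$, we obtain $\tilde q^{\,-\theta}\le1+Cy^\theta$, and hence also $1-\tilde q\le Cy^\theta$. Finally, the probability of a visit to $\zero$ during $[t,t+h]$ is at least $\E\,\tilde u(0,\cX_t)\ge\tilde u(t,\zero)\ge\tilde q$.
\end{proof}

Fix $h,D\ge1$ and let $S=D+3h+1$. For a child $w$ and a time $R$, the \emph{decoupled process} is the CPA on $T_w$ and the edge $(v,w)$, with $v$ held infected before time $R$ and held healthy afterwards. Call it \emph{quiet} if $T_w$ is healthy at time $R+h$ and $w$ is healthy at every arrow on $(w,v)$ during $[R,R+h]$. Let $c_w$ be the infimum, over $R\in[D,D+h+1]$, of the probability of being quiet when $T_w$ starts healthy and $(v,w)$ starts active.

\begin{lemma}\label{hub}
$T$ has a certificate with
\[
1+W\le CS^2e^{D+h+2\lam S}\Big(1+\sum_w\tilde q_wW_w\Big)\prod_w\frac1{c_w\tilde q_w}.
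\]
\end{lemma}

\begin{proof}
Let $c_*=\frac12e^{-D-h-\lam h}\prod_wc_w$. We first show that every driven process started from $\eta$ satisfies
\begin{equation}\label{attempt}
\Pp(\tau\le S)\ge c_*\prod_w\psi_w(h,\eta^w).
\end{equation}

Suppose $v$ is infected in $\eta$. With probability at least $\frac12e^{-D-h-\lam h}$, its first dot comes at a time $R\in[D+h,D+h+1]$ and there is no outside arrow in $[R,R+h]$. Given this and $R$, the decoupled processes started from $\eta$ are independent. The one on $T_w$ hits $\zero$ by time $h$ with probability at least $\psi_w(h,\eta^w)$. It is then quiet with probability at least $c_w$ if $(v,w)$ is active at that moment, and surely if it is not. If all of them are quiet, then $v$ stays healthy on $[R,R+h]$ and $\cX_{R+h}=\zero$. This proves \eqref{attempt}, even with $S-h$ in place of $S$.

Suppose $v$ is healthy in $\eta$, and let $\sigma$ be its first infection time. Before $\sigma$ the gates of all subtrees equal $0$, and $\partial_t\psi_w\le\cL\psi_w$ at every configuration. As in Lemma~\ref{product}, $\prod_w\psi_w(h-s,\cX^w_s)$ is therefore a submartingale up to time $\sigma\wedge h$. If $\sigma>h$, its final value is the indicator that $\cX_h=\zero$. If $\sigma\le h$, its final value is at most $\prod_w\psi_w(h,\cX^w_\sigma)$, and the first case applies from time $\sigma$. This proves \eqref{attempt}.

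Now let $\tilde P(t)=\prod_w\Pp(\tilde\zeta_w>t)$, and fix a driven process started from $\one$. Apply Lemma~\ref{product} to the $\tilde u_w$, stop at $\tau\wedge t$, and use \eqref{attempt} from time $t$. This gives
\[
\tilde P(t)\le\E\,\tilde P(t-\tau)+c_*^{-1}\,\Pp(t<\tau\le t+S).
\]
Let $I$ be the indicator of $[0,S)$, and let $P_S(t)=I(t)+\tilde P(t-S)$. The last display, used at time $t-S$ when $t\ge S$, yields for all $t\ge0$
\[
P_S(t)-\E\,P_S(t-\tau)\le I(t)+c_*^{-1}\,\E\,I(t-\tau).
\]
Let $\chi(t)=e^{-(\lam+1/S)t}$ for $t\ge0$, and let $A=c_*^{-1}Se^{\lam S+1}$. Then $c_*^{-1}I\le(A/S)\chi$. Since $\lam\le1$, the function $p=(P_S+A\chi)/(1+A)$ satisfies
\[
(1+A)\,\lam\big(p(t)-\E\, p(t-\tau)\big)\le(\lam+1/S)A\chi(t)=-A\chi'(t).
\]
As $P_S$ is absolutely continuous and nonincreasing on $[0,\infty)$, it follows that $p$ is a certificate. It has $q=(1+A)^{-1}\prod_w\tilde q_w$ and $m\le C(S^k+\sum_w\tilde m_w)$. The bound on $W$ now follows from \eqref{tilde}.
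\end{proof}

It remains to estimate $c_w$. Given an integer $r\ge1$, call $w$ \emph{light} if every vertex of $T_w$ at depth less than $r$ has at most $\ell^{-1/2}$ children. Put $c_0=\al_0/5$ and $\gamma=\al_0(1-2\ell)$. In the rest of this section $o(1)$ refers to $\al_0\to0$ and is uniform in all other variables.

\begin{lemma}\label{quiet}
\begin{enumerate}
\item[(i)] $c_w\ge c_0$.
\item[(ii)] If $J$ is a positive integer and $D\ge J(h+1)$, then $1-c_w\le CJh^{-\beta\theta}W_w^\theta+e^{-c_0J}$.
\item[(iii)] If $w$ is light and $\al_0$ is small, then $1-c_w\le(1+o(1))\ell^2e^{-\gamma D}+e^{-h/2}+S\ell^{r/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $T_w$ is healthy at a stopping time that is at most $D-1$. With probability $(1-e^{-\al})e^{-\lam}\ge c_0$, the edge $(v,w)$ carries a cross and no arrow in the next unit of time. In that case $T_w$ stays healthy forever. This proves (i).

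For (ii), consider the intervals $[j(h+1),j(h+1)+h]$ with $0\le j<J$. By \eqref{visit}, each of them contains a visit to $\zero$, except with total probability $CJh^{-\beta\theta}W_w^\theta$. The first visit in each interval gives a new chance of at least $c_0$ to stay healthy forever.

For (iii), delete the vertices of depth at least $r$. Let $Z_t$ be the sum of $\ell^{-\mathrm{depth}(x)/4}$ over the infected vertices $x$ of the remaining tree, and let $z(t)=\E Z_t$. Let $y(t)$ be the probability that $(v,w)$ is active. Transitions within the tree give $Z$ a drift of at most $-(1-2\ell^{1/4})Z$. So for $t<R$,
\[
y'\le-\al_0(y-z),\qquad z'\le\ell y-(1-2\ell^{1/4})z,\qquad y(0)=1,\quad z(0)=0.
\]
Let $s=1-2\ell^{1/4}-\al_0$, which we may assume is at least $1/2$. This linear system is cooperative, and $(e^{-\gamma t},s^{-1}\ell e^{-\gamma t})$ is a supersolution. Hence $z(t)\le s^{-1}\ell e^{-\gamma t}$ for $t\le R$. After time $R$ the term $\ell y$ is absent, so $z(R+t)\le z(R)e^{-st}$. In particular $z\le1$ throughout.

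It follows that the expected number of arrows on $(w,v)$ after time $R$ that find $w$ infected is at most $s^{-2}\ell^2e^{-\gamma D}$. The probability that any vertex is infected at time $R+h$ is at most $e^{-h/2}$. Finally, arrows from infected vertices to deleted ones occur at rate at most $\ell^{r/4}Z_t$. So the deletion makes a difference by time $R+h\le S$ with probability at most $S\ell^{r/4}$.
\end{proof}

\subsection{Averaging over the tree}

\begin{proof}[Proof of Proposition~\ref{extinction}]
Set
\[
\rho=\ell^{1/(2k+2)},\qquad N_0=1/\rho,\qquad N_1=\max\{N_0,c_0^{-(\theta+2)/\delta}\},\qquad \omega=\min\{\rho^{\theta+1},c_0^\theta/N_1\}.
\]
Each of $1/\ell$, $N_0$, $N_1$ and $1/\omega$ is of the order of a fixed positive power of $1/\al_0$.

We assign a certificate to every finite tree recursively. If the root has $N\le N_0$ children, we use Lemma~\ref{ordinary}. Otherwise we use Lemma~\ref{hub}, with
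\[
h=N^{a-2\delta},\qquad
D=\begin{cases}1+\gamma^{-1}\log^+(\gamma\ell^2N),&N_0<N\le N_1,\\ \lceil N^\delta\rceil(h+1),&N>N_1.\end{cases}
\]
By \eqref{constants}, $h^{-\beta\theta}\le N^{a-1-3\delta}$. We claim that if $\al_0$ is small, then for every $d$ the weight assigned to $\cT$ cut off at depth $d$ satisfies
\begin{equation}\label{induction}
\E[W^\theta;W>\rho]\le\omega.
\end{equation}
For $d=0$ we have $W\le C\rho^2\le\rho$. For the induction step, condition on the number $N$ of children, and write $\E_N$ for the conditional expectation. The subtrees are independent and satisfy \eqref{induction}. In particular $\E W_w^\theta\le1$.

\emph{Small degrees.} Let $N\le N_0$. If all $W_w\le\rho$, then $W\le C\rho^2(1+\rho)^{N_0}\le\rho$. By \eqref{induction}, $\E[(1+W_w)^\theta;W_w>\rho]\le(2/\rho)^\theta\omega$, so $\E(1+W_w)^\theta\le1+C\rho$. Summing over the choice of a child with $W_w>\rho$,
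\[
\E_N[W^\theta;W>\rho]\le C\rho^{2\theta}N(2/\rho)^\theta\omega(1+C\rho)^{N_0}\le CN\rho^\theta\omega.
\]
Since $\E\xi<\infty$, these degrees contribute at most $\omega/2$ to \eqref{induction}.

For $N>N_0$, let $Y_w=(c_w\tilde q_w)^{-\theta}\ge1$. We have $\E[(\tilde q_wW_w)^\theta Y_w]\le c_0^{-\theta}$, and both $\log S$ and $\log(1/c_0)$ are at most $C\log N$. So Lemma~\ref{hub} gives
\begin{equation}\label{hubmoment}
\log\E_NW^\theta\le(\theta+o(1))D+N\log\E Y_w+o(1)N^a.
\end{equation}

\emph{Very large degrees.} Let $N>N_1$, so that $c_0^{-\theta-2}\le N^\delta$. By \eqref{tilde} and Lemma~\ref{quiet}(i),
\[
Y_w\le1+\theta c_0^{-\theta-1}(1-c_w)+Cc_0^{-\theta}h^{-\beta\theta}W_w^\theta.
\]
Lemma~\ref{quiet}(ii) with $J=\lceil N^\delta\rceil$ now gives $\E Y_w\le1+CN^{a-1-\delta}$. Also $D\le4N^{a-\delta}$. Hence $\log\E_NW^\theta\le o(1)N^a$.

\emph{Intermediate degrees.} Let $N_0<N\le N_1$. Here $S$ is at most a fixed power of $1/\al_0$, so we can choose $r$, independent of $\al_0$, with $S\ell^{r/4}\le1/N_1$. By Lemma~\ref{quiet}(iii) and \eqref{tilde},
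\[
\E[Y_w;w\text{ light}]\le\big(1+(\theta+o(1))\ell^2e^{-\gamma D}+C/N\big)\big(1+CN^{a-1-3\delta}\big).
\]
The probability that $w$ is not light is at most $r(\E\xi)^r\,\Pp(\xi>\ell^{-1/2})\le\omega$. Therefore, by \eqref{induction},
\[
\E[Y_w;w\text{ not light}]\le c_0^{-\theta}\,\E[1+CW_w^\theta;w\text{ not light}]\le Cc_0^{-\theta}\omega\le C/N.
\]
Substituting in \eqref{hubmoment}, we get $\log\E_NW^\theta\le(\theta+o(1))(D+\ell^2Ne^{-\gamma D})+o(1)N^a$. By the choice of $D$, by \eqref{phi} and by the definition of $\ell$,
\[
D+\ell^2Ne^{-\gamma D}\le1+\frac{\phi(\gamma\ell^2N)}\gamma\le1+\frac{\gamma^{a-1}\ell^{2a}}{ae^{1-a}}N^a=(1+o(1))(1-\eps)^{2a}\frac{a}{1-a}\,bN^a.
\]

By the upper bound on $\theta$ in \eqref{constants}, there is thus a constant $b'<b$ with $\E_NW^\theta\le e^{b'N^a}$ for all $N>N_0$. These degrees contribute at most $\sum_{N>N_0}\Pp(\xi=N)e^{b'N^a}$ to \eqref{induction}. This sum is smaller than any power of $\al_0$, and hence at most $\omega/2$. So \eqref{induction} holds.

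Now start a driven process on the truncated tree from $\zero$, and let the gate admit only the first outside arrow. That arrow comes before time $1$ with probability $1-e^{-\lam}$, and the CPA then runs from $\one$. By \eqref{visit} with $t=1$ and by \eqref{induction}, the CPA started from $\one$ satisfies
\[
(1-e^{-\lam})\,\Pp(\tau>h+1)\le Ch^{-\beta\theta}\qquad\text{for all }h\ge1,
\]
where the probability is averaged over the tree. The bound is uniform in $d$. Letting $d\to\infty$ and then $h\to\infty$, and using Section~\ref{sec:graphical}, we conclude that the CPA dies out.
\end{proof}

\section{Upper Bound for $\lampl$ on Galton--Watson trees}\label{sec:upper}

We say that an event \emph{guarantees} a statement if on that event the statement holds for the CPA on any graph containing the vertices and edges involved. It must hold for any initial configuration and any other symbols, including additional arrows. All our events will be of this kind, so we are free to decrease $\lam$ by ignoring some arrows. We assume $\lam\le1$.

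\subsection{Relays and reservoirs}

\emph{Window} $j$ is the time interval $[3j,3j+3)$. It is \emph{good} for $v$ if $v$ has a dot in $[3j,3j+1)$ and none in $[3j+1,3j+3)$. This has probability $g=(1-e^{-1})e^{-2}$. We say $v$ is \emph{lit} in window $j$ if the window is good for $v$ and $v$ is infected at time $3j+2$. The dot ensures that earlier crosses on edges leaving $v$ no longer matter. Events defined below starting from window $0$ will also be used after shifting time.

\begin{lemma}\label{relay}
Let $v,x_1,\dots,x_{r-1},v'$ be a path with $r\ge2$, where $v'=v$ is allowed if $r=2$, and let $i\ge1$. There is an event, called a \emph{relay}, which guarantees that if $v$ is lit in window $0$ and window $i$ is good for $v'$, then $v'$ is lit in window $i$. It is determined by the symbols in $[0,3i+3)$ on the edges and interior vertices of the path, and it has probability at least
\[
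\kappa(r,i):=\Big(\frac{\lam}{4r}\Big)^re^{-6(1+\al)ri}.
\]
\end{lemma}

\begin{proof}
Require that each $x_j$ has a dot in $[0,1)$ and none in $[1,3i+3)$, and that the $r$ forward edges have no cross in $[0,3i+3)$. Require an arrow on the $j$th edge in $[2+\frac{j-1}r,2+\frac jr)$ for $j<r$, and an arrow on the last edge in $[3i+1,3i+2)$.
\end{proof}

\begin{definition}
Let $B$ be a finite tree whose root $w$ is joined to an additional vertex $v$. We call $B$ an \emph{$(L,\rho)$-branch} if for each $1\le i\le L$ there is an event of probability at least $\rho$, called an \emph{echo}, with two properties. It is determined by the symbols in $[0,3i+3)$ on $B$ and on the two edges between $v$ and $w$. It guarantees that if $v$ is lit in window $0$ and window $i$ is good for $v$, then $v$ is lit in window $i$.

An \emph{$L$-reservoir} consists of a center $v$ joined to $\lceil L/\rho\rceil$ disjoint copies of an $(L,\rho)$-branch.
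\end{definition}

For a given $i\le L$, the probability that no branch of a reservoir echoes is at most $e^{-L}$.

\subsection{Comparison with oriented percolation}

Consider the sites $(x,y)$ with $0\le x<n$, $y\ge0$ and $x+y$ even, with edges from $(x,y)$ to $(x\pm1,y+1)$. Each site is open or closed. An open path is an oriented path all of whose sites are open.

\begin{lemma}\label{perc}
There is an absolute constant $\delta_0>0$ with the following property. Suppose each site is closed with probability at most $\delta_0$, and any sites at pairwise $\ell^\infty$ distance at least $3$ are independent. Let $n\ge2$ and let $Y\le2^n$ be even. Then there is an open path from $(0,0)$ to $(0,Y)$ with probability at least $1/2$, and from level $0$ to level $Y$ with probability at least $1-2^{-n}$.
\end{lemma}

\begin{proof}
We use the usual contour argument \cite{Dur}. Suppose $(0,Y)$ cannot be reached from $(0,0)$ along edges whose lower endpoints are open. Then the boundary of the reachable set contains a self-avoiding dual path with that set on its right. It starts at some $(0,j)$ with $0<j<Y$ and ends on the bottom, top or right side of $[0,n-1]\times[0,Y]$. Its length $m$ is at least $\min(j,Y-j,n-1)$.

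At least half of its steps increase $x$, and each of these crosses an edge whose lower endpoint is closed. So the path determines at least $m/4$ closed sites, of which at least $m/36$ are independent. The probability of such a path is at most
\[
\sum_{m\ge1}2m\,(4\delta_0^{1/36})^m+2^n\sum_{m\ge n-1}(4\delta_0^{1/36})^m.
\]
For small $\delta_0$ this is less than $1/2-\delta_0$, which gives the first claim. A dual path that separates level $0$ from level $Y+1$ must join the left and right sides. So only the second term appears, and it is at most $2^{-n}$ for small $\delta_0$.
\end{proof}

A \emph{chain} is a sequence of disjoint $L$-reservoirs with centers $v_0,v_1,\dots$, in which consecutive centers are joined by paths of length $r\ge2$. The interiors of these paths must be disjoint from each other and from the reservoirs, and we require
\begin{equation}\label{spacing}
\kappa(r,1)\ge e^{-gL/4}.
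\end{equation}
Let $M=\lceil e^{gL/2}\rceil$, and let \emph{block} $y$ consist of the windows $yM,\dots,(y+1)M-1$. Declare $(x,y)$ open if the following hold.
\begin{enumerate}
\item Among any $L$ consecutive windows in blocks $y$ and $y+1$, one is good for $v_x$.
\item For all windows $j<j'\le j+L$ in these blocks, some branch at $v_x$ echoes from $j$ to $j'$.
\item For each neighbor $v_{x\pm1}$ in the chain, block $y+1$ contains windows $j$ and $j+1$ that are good for $v_x$ and $v_{x\pm1}$ respectively, and the relay between them occurs.
\end{enumerate}
Suppose $(x,y)$ is open and $v_x$ is lit in some window of block $y$. Then $v_x$ is lit in all its good windows of block $y+1$, and each $v_{x\pm1}$ is lit in some window of block $y+1$. Thus the infection follows open paths. The independence required in Lemma~\ref{perc} holds, and
\[
\Pp\big((x,y)\text{ is closed}\big)\le2Me^{-gL}+2MLe^{-L}+2\exp\big(-g^2e^{-gL/4}\lfloor M/2\rfloor\big).
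\]
Fix an absolute constant $L_0$ such that for $L\ge L_0$ this is at most $\delta_0/2$ and $M>L$.

\subsection{Two kinds of branches}

The first branch supplies the constant in Theorem~\ref{sharp-thm}.

\begin{lemma}\label{star}
Fix $x>0$ and $\delta\in(0,1/10)$. If $\lam$ and $\al$ are small enough, then a star with $n\ge x/(\al\lam^2)$ leaves, rooted at its center $w$, is an $(L,c\lam^3)$-branch. Here $c>0$ is an absolute constant and $L=\lfloor\exp((1-5\delta)\phi(x)/\al)\rfloor$.
\end{lemma}

\begin{proof}
First require that window $0$ is good for $w$, and that $(v,w)$ has no cross in $[0,3)$ and an arrow in $[2,3)$. This has probability at least a constant times $\lam$, and we condition on it.

Call an edge \emph{clear} at time $t$ if its initial vertex has a dot in $[0,t]$ and the edge has had no cross since the last such dot. Clear edges are active. Let $A_t$ be the number of leaves whose edges to and from $w$ are both clear.

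We define an auxiliary process from time $3$, starting with $w$ \emph{on} and no leaf \emph{counted}. A dot at $w$ turns $w$ off, and an arrow from a counted leaf turns it on. A leaf becomes counted when it receives an arrow from $w$ while $w$ is on and both its edges are clear. It stops being counted at its next dot or at the next cross on its edge to $w$. If $v$ is lit in window $0$, then in the CPA all counted leaves are infected, and so is $w$ when it is on.

Let $K_t$ be the number of counted leaves. It decreases at rate $(1+\al)K_t$. While $w$ is on, it increases at rate at least $\lam(A_t-K_t)$. While $w$ is off, $w$ turns on at rate $\lam K_t$. Put $z=1-(1-\delta)\lam$, and let
\[
V_t=z^{K_t}\ \text{ if $w$ is off},\qquad V_t=\tfrac\delta2z^{K_t}\ \text{ if $w$ is on}.
\]
For small $\lam$ and $\al$ we have $(1+\al)(1/z-1)\le(1-\delta/2)\lam$. So the drift of $V$ is nonpositive when $w$ is off. When $w$ is on it is at most
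\[
\tfrac\delta2z^{K}\big[2/\delta+\lam K-(1-\delta)\lam^2A\big].
\]
This expression is at most $z^K(1+\lam K)\le C_\delta e^{-(1-2\delta)\lam K}$, and it is positive only if $\lam K>(1-\delta)\lam^2A-2/\delta$. Hence the drift is always at most $C_\delta\exp(-(1-3\delta)\lam^2A_t)$.

Let $U_t$ be the time since the last dot at $w$. It is stochastically at most $3$ plus an exponential variable of rate $1$. Given $U_t$, the variable $A_t$ is binomial with $n$ trials and success probability $e^{-\al U_t}(1-e^{-(1+\al)t})/(1+\al)$. Let $s_t=1/2$ for $3\le t\le1/\al$ and $s_t=1-4\delta$ for $t>1/\al$. By the definition of $\phi$, we have $\lam^2ne^{-\al U_t}\ge\phi(x)/\al-U_t$. So for small $\lam$ and $\al$,
\[
\E\exp\big(-(1-3\delta)\lam^2A_t\big)\le\E\exp\big(-s_t\lam^2ne^{-\al U_t}\big)\le e^{-s_t\phi(x)/\al}\,\E e^{s_tU_t}\le C_\delta e^{-s_t\phi(x)/\al}.
\]
Integrating the drift, we find for $1\le i\le L$ and small $\al$ that
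\[
\E V_{3i}\le\frac\delta2+C_\delta\Big(\al^{-1}e^{-\phi(x)/(2\al)}+3Le^{-(1-4\delta)\phi(x)/\al}\Big)\le\frac14.
\]

Now $V=1$ when $w$ is off and $K=0$. Also $(w,v)$ is clear at time $3i$ with probability $\E e^{-\al U_{3i}}\ge1-4\al$. So with probability at least $1/2$, at time $3i$ the edge $(w,v)$ is clear and either $w$ is on or some leaf is counted. Choose the path to $v$ from $w$ or from such a leaf. Require no dots during $[3i,3i+2)$ on its vertices other than $v$, and no crosses on its edges. Require an arrow from the leaf, if one is used, in $[3i,3i+1)$, and an arrow on $(w,v)$ in $[3i+1,3i+2)$. This has conditional probability at least a constant times $\lam^2$, and it completes the echo.
\end{proof}

The second branch has bounded degrees and works for fixed $\lam$ and $\al$.

\begin{lemma}\label{comb}
Fix $\lam\in(0,1]$ and $\al>0$. There are $n_0$ and $\rho>0$ such that for every $n\ge2$ there is a $(2^n,\rho)$-branch in which at most $2n$ vertices have children and none has more than $n_0$.
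\end{lemma}

\begin{proof}
Fix $L\ge L_0$ satisfying \eqref{spacing} with $r=2$. By Lemma~\ref{relay} a single vertex is an $(L,\kappa(2,L))$-branch, so a star of some fixed size is an $L$-reservoir. Let $B$ consist of a root $w$ whose only child is the first center $v_0$ of a chain of $n$ such stars, with $r=2$.

For $i<4M$, take the relay along $v,w,v$ as the echo. For $4M\le i\le2^n$, let $Y\ge2$ be the largest even integer with $(Y+2)M\le i$. Require an open path from $(0,0)$ to $(0,Y)$. This has probability at least $1/2$ and is determined by the symbols on the chain before window $i$. On this event, let $j$ be the first good window of $v_0$ in $[1,M)$, and let $j'$ be the first in block $Y+1$.

Require also the relay through $w$ from $v$ in window $0$ to $v_0$ in window $j$, and the relay from $v_0$ in window $j'$ to $v$ in window $i$. These use symbols off the chain, in disjoint time intervals. So we may take $\rho=\frac12\kappa(2,4M)^2$.
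\end{proof}

\subsection{Finding a chain in the tree}

Let $H$ be a reservoir. Call a vertex of $\cT$ an \emph{$H$-vertex} if its subtree, with the subtree of its first child removed, contains a copy of $H$ centered at it. Let $\pi_H$ be the probability that $o$ is an $H$-vertex.

\begin{lemma}\label{common}
Let $1<\E\xi\le\infty$. Assume case (A) of Theorem~\ref{graph-thm} with $\lam\le1$, or case (B) with $\lam=(1+\eps)\lam_*(\al)$. Then there are $L\ge L_0$, an $L$-reservoir $H$, and $r\ge2$ satisfying \eqref{spacing} and $(\E\xi)^{r-1}\pi_H>3$. In case (A), $L$ can be taken arbitrarily large. In case (B), $\lam L\to\infty$ as $\al\to0$.
\end{lemma}

\begin{proof}
Given an $(L,\rho)$-branch $B$, let $\pi$ be the probability that $\cT$ contains a copy of $B$ rooted at $o$. We will find $B$ and an integer $N$ with
\begin{equation}\label{goal}
N\ge\frac{4L}{\rho\pi},\qquad \Pp(\xi>N)\ge\exp(-L^{s}),
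\end{equation}
where $s<1$ is fixed, $L\to\infty$, $\al$ stays bounded and $\log(1/\lam)=o(\log L)$.

This suffices. Let $H$ be the reservoir built from $B$. A binomial variable with parameters $N$ and $\pi$ is at least $\lceil L/\rho\rceil$ with probability at least $1/2$, so $\pi_H\ge\frac12\exp(-L^s)$. Hence $(\E\xi)^{r-1}\pi_H>3$ for some $r=O(L^s)$. For this $r$ we have $\log(1/\kappa(r,1))=O(L^s\log L)$, which gives \eqref{spacing} for large $L$.

In case (B), use Lemma~\ref{star} with $x=e^{1/a-1}$ and $n=\lceil x/(\al\lam^2)\rceil$. Since $\phi(x)=1/a$, as $\al\to0$ we have
\[
\log L\sim\frac{1-5\delta}{a\al},\qquad \log\frac1\pi\sim bn^a\sim(1+\eps)^{-2a}\,\frac{1-a}{a^2\al}.
\]
If $\delta$ is small, then $\pi=L^{-\theta+o(1)}$ for some $\theta<(1-a)/a$. Also $\rho=L^{-o(1)}$. So $N=\lceil4L/(\rho\pi)\rceil=L^{1+\theta+o(1)}$, and $\Pp(\xi>N)=\exp(-L^{a(1+\theta)+o(1)})$. As $a(1+\theta)<1$, this gives \eqref{goal}.

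In case (A), use Lemma~\ref{comb}. Here $L=2^n$ and $\pi\ge\Pp(\xi\ge n_0)^{2n}$, so $4L/(\rho\pi)\le L^K$ for a constant $K$. Since $\xi$ has no stretched exponential moment, there are arbitrarily large $N$ with $\Pp(\xi>N)\ge\exp(-N^{1/(3K)})$. For such an $N$, take the largest $n$ with $2^{nK}\le N$. Then $N^{1/(3K)}\le(2L)^{1/3}$, and \eqref{goal} holds with $s=1/2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{sharp-thm} and~\ref{tail-thm}]
The lower bounds were proved in Proposition~\ref{extinction}. It remains to prove strong survival in cases (A) and (B). By ignoring some arrows, we may take $\lam$ as in Lemma~\ref{common}.

Define the successors of an $H$-vertex to be the $H$-vertices $r$ generations below it that descend from its first child. Successors form a Galton--Watson process with mean $(\E\xi)^{r-1}\pi_H>1$, and an infinite line of successors gives an infinite chain. Let $s$ be the probability that $\cT$ contains no such line. Then $s<1$ and $s\le\E s^\xi$, so $s$ is at most the extinction probability of $\cT$. Thus almost every infinite tree contains such a line. Discarding its first two members, we may assume $v_0$ has depth at least $2$.

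By Lemma~\ref{perc} and Fatou's lemma, with probability at least $1/2$ there are open paths from $(0,0)$ to $(0,Y)$ for infinitely many $Y$. Condition on symbols on the chain for which this happens. The symbols on the path from $o$ to $v_0$, other than the dots at $v_0$, keep their original law. With positive probability they carry the initial infection to $v_0$ so that it is lit in a good window of block $0$.

In that case $v_0$ is lit in every window of an infinite set that is determined by the conditioning. By the Borel--Cantelli lemma, almost surely infinitely many of these windows are followed by a window that is good for $o$, with a relay from $v_0$ to $o$ between the two. So $o$ is infected at arbitrarily large times with positive probability.
\end{proof}

\section{Extension to the configuration model}\label{sec:graph}

We again reduce $\lam$ and take $L$, $H$ and $r$ from Lemma~\ref{common}. We find a long chain by depth-first search, in the manner of \cite{KS}.

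\begin{lemma}\label{longchain}
There is $c>0$ such that, with probability tending to $1$, $G_n$ contains a chain of at least $cn$ copies of $H$.
\end{lemma}

\begin{proof}
An \emph{exploration} from an unpaired half-edge proceeds as follows. Pair the half-edge, and regard the vertex reached as a root. The remaining half-edges of each new vertex lead, in a fixed order, to its children. Continue pairing down to depth $r-1$ plus the depth of $H$. In doing so, leave unpaired the first remaining half-edge of each vertex at depth $r-1$, and all remaining half-edges of any vertex with more than $K$ children. The \emph{output} consists of the first remaining half-edges of those vertices at depth $r-1$ below which the revealed tree contains a copy of $H$ centered at them. If a vertex seen earlier, in this or another exploration, is reached, stop at once and output nothing.

In $\cT$, the mean size of the output increases to $(\E\xi)^{r-1}\pi_H$ as $K\to\infty$. Fix $K$ so that it exceeds $3$. There is then a constant $K'$ bounding both the number of vertices seen in one exploration and the size of its output.

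Keep a stack of half-edges. At each step, remove the top one, explore from it, and put the output on top. If the stack is empty, explore from a half-edge of an unseen vertex. If an exploration stops by pairing with a half-edge on the stack, remove that half-edge too. Each step therefore removes at most two half-edges.

Run $\lfloor\delta n\rfloor$ steps, during which at most $K'\delta n$ vertices are seen. Since $\E\Delta<\infty$, the law of large numbers shows that with probability tending to $1$ the degree sequence has two properties. Its size-biased law is close to that of $\xi+1$. Moreover, any $K'\delta n$ vertices carry a fraction of the half-edges that is arbitrarily small when $\delta$ is small. So for small $\delta$, conditionally on the past, each exploration is close in total variation to its counterpart in $\cT$, and its output has mean size at least $5/2$. By Azuma's inequality, the final stack has at least $\delta n/4$ elements with probability tending to $1$.

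Say that one exploration is a child of another if it starts from one of the other's outputs. As long as some output of an exploration remains on the stack, all later explorations descend from it. Hence the final stack comes from a single line of descent, which has at least $\delta n/(4K')$ members. Apart from the first, these explorations start at centers of copies of $H$, and these copies form a chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graph-thm}]
Condition on a graph containing a chain of $n'=\lceil cn\rceil$ reservoirs. Fix $j_0$ with $(1-g)^{j_0}\le\delta_0/4$, and suppose the first good window of a center $v_x$ is some $j<j_0$. Initially all vertices are infected and all edges are active. So $v_x$ is lit in window $j$ if, for some neighbor $w$ in its reservoir, there is no dot at $w$ and no cross on $(w,v_x)$ before time $3j_0$, and there is an arrow on $(w,v_x)$ in $[3j+1,3j+2)$. There are at least $L$ such neighbors. Hence this way of lighting $v_x$ fails with probability at most
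\[
\delta_0/4+\exp\big(-\tfrac12\lam Le^{-3(1+\al)j_0}\big).
\]
By the last two statements of Lemma~\ref{common}, we may assume that this is at most $\delta_0/2$ and that $j_0\le M$.

Add this event to the requirements for $(x,0)$ to be open. The hypotheses of Lemma~\ref{perc} still hold. So with probability at least $1-2^{-n'}$ there is an open path from level $0$ to level $2^{n'}$. The infection follows this path, and therefore $\tau\ge2^{n'}$.
\end{proof}

\end{document}
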